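# Closed forms and basin of attraction of chaotic spiral arms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the equation of the outer chaotic spiral arms of a barred galaxy, for a bar of any strength in a potential with finite escape speed. The arms are the apocentres of the orbits that leave the Moser domains of $L_1$ and $L_2$ with a given Jacobi constant. If one of these orbits escapes with zero energy, we prove that the apocentres fill infinitely long trailing strips of positive width. For a galaxy of finite mass the strips follow the spirals $\phi={\rm const}-\pi[(r+q)/2r_K]^{3/2}$, where $q$ and $r_K$ are explicit. The density of apocentres then falls as $r^{-3}$, not exponentially. If no orbit escapes, a mirror-symmetric bar gives a mirror-symmetric pattern. We also determine, up to measure zero, which exterior orbits converge to the boundary of the extended Moser domain. They are the escaping orbits whose terminal speed belongs to the closure of the set of terminal speeds of the domain. For speeds in that set the distance decays as $1/t$. Whenever the domain has escapes, other orbits start arbitrarily near its boundary and are not attracted.

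## 1 Introduction

The motion in a non-integrable rotating potential can be controlled analytically in two quite different places. One is the vicinity of an unstable equilibrium, where the normal form converges (Moser 1956, 1958; Giorgilli 2001). The other is the vicinity of infinity, where the rotating part of the field dies out (McGehee 1973; Moser 1973). In the present paper we join the two descriptions in order to find the form of chaotic spiral arms.

In the manifold theory, the arms of a barred galaxy are guided by the unstable manifolds of the Lyapunov orbits around $L_1$ and $L_2$. The arms are identified either with whole tubes of orbits (Romero-Gómez et al. 2006; Athanassoula et al. 2009) or with their apocentres (Voglis et al. 2006). We adopt the second definition.

The manifolds have measure zero. Harsoula, Efthymiopoulos & Contopoulos (2016, hereafter HEC) therefore replaced them by the forward images of the domain of convergence of the Moser series. From three N-body models and an approximate mapping, they concluded that:

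- the apocentres of this extended domain form trailing spirals of non-zero area;
- the density falls nearly exponentially along these spirals;
- the boundary of the domain attracts all nearby exterior orbits, as Contopoulos & Harsoula (2015) had observed in the Hénon map.

These conclusions are numerical. In a flow the Moser series generally converge only up to a finite distance (Efthymiopoulos et al. 2014), and HEC drew the arms by integrating orbits. Escapes were also studied numerically by Contopoulos & Patsis (2006). Later work has treated evolving discs and multiple pattern speeds (Efthymiopoulos et al. 2019, 2020), and has measured the population of the manifolds in simulations (Soler-Terricabras et al. 2026). We know of no equation for the arms of a Moser domain, and of no proof or rate for the attraction.

Here we prove the first conclusion for the outer arms, under a condition that can be tested in finite time, and we give the arms in closed form. Under the same condition the second conclusion must be replaced by a power law. For the third we find the basin of attraction and the sharp rate. We use the full equations of motion, with no small bar amplitude and no mapping approximation.

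Several ideas come from earlier work. The winding of nearly parabolic orbits, caused by their long periods, underlies Moser's (1973) treatment of the Sitnikov problem. It is also used in the restricted three-body problem (Llibre & Simó 1980; see Guardia et al. 2025 for recent work) and in the Kepler map (Petrosky 1986; Chirikov & Vecheslavov 1989). Lemma 1 below plays the role of McGehee's theorem. It also allows non-Keplerian haloes, and it covers bound and hyperbolic orbits in one chart. Result 1 is a relative of the anti-spiral theorem of Lynden-Bell & Ostriker (1967). Result 3 uses the mechanism behind the $r^{-4}$ envelopes of elliptical galaxies (Jaffe 1987).

Section 2 defines the models and the Moser domain. Section 3 derives the form and the density of the arms. Section 4 deals with the attraction, and section 5 lists the conclusions and their limits. The appendices contain an explicit error bound and a model in which the condition for arms is proved.

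## 2 Models and Moser domains

### 2.1 Models

In a frame rotating with pattern speed $\Omega>0$, and in dimensionless units, the Hamiltonian is

$$H=\frac{P_r^2}{2}+\frac{L^2}{2r^2}-\Omega L+\Phi(r,\phi). \tag{1}$$

We fix the Jacobi constant $H=h$. The energy in the inertial frame is then $E=h+\Omega L$.

The potential is $C^2$ on the plane and analytic near the simply unstable points $L_1$, $L_2$. Beyond some radius we assume that $\Phi=\Phi_0(r)+\Phi_b(r,\phi)$, where

$$\Phi_0(\infty)=0,\qquad \Phi_0''\le -2m/r^3\quad (m>0), \tag{2}$$

$$|\Phi_b|,\ |\partial_\phi\Phi_b|\le B/r^3,\qquad |\partial_r\Phi_b|,\ |\partial_r\partial_\phi\Phi_b|\le B/r^4 . \tag{3}$$

The constant $B$ need not be small. Condition (2) implies $\Phi_0'\ge m/r^2$ and $\Phi_0\le -m/r$. It also gives $r\Phi_0'(r)\le 2[\Phi_0(r)-\Phi_0(r/2)]\to0$.

A bounded bisymmetric galaxy of mass $M$ satisfies (2) and (3) with $\Phi_0=-\mu/r$, where $\mu=GM$. We call this the *Keplerian case*. Plummer, Hernquist or NFW haloes may also be added. A rotation curve that stays flat out to infinity is excluded.

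### 2.2 The extended Moser domain

Near $L_1$ there is a convergent canonical transformation after which $H$ depends only on the action $I$ of the oscillation and on the product $c=\xi\eta$ of the hyperbolic variables (Moser 1958; Giorgilli 2001). The *Moser domain* $N$ is a bounded open neighbourhood of $L_1$ in phase space covered by this transformation, together with a similar neighbourhood of $L_2$. Our proofs use only that $N$ is open and bounded, so the radius of convergence need not be known.

The *extended Moser domain* $\mathcal M$ is the union of all forward images of $N\cap\{H=h\}$. It is open in the level $H=h$. Its closure and its boundary $\partial\mathcal M$ are taken in that level. We denote by $\mathcal A$ the set of positions $(r,\phi)$ of the apocentres ($P_r=0$, $\dot P_r<0$) that belong to $\mathcal M$.

It is necessary to include $I\neq0$. The slice $I=0$ plotted by HEC is a two-dimensional invariant surface, so its apocentres lie on countably many smooth curves and have zero area.

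The equation $H=h$ is quadratic in $L$. Put $w=P_r^2/2$ and $u=w+\Phi$. The root with $\dot\phi<0$ is

$$L=\mathcal L(r,u)=\frac{2(u-h)}{\Omega+\omega(r,u)},\qquad \omega(r,u)=\sqrt{\Omega^2-\frac{2(u-h)}{r^2}}=-\dot\phi . \tag{4}$$

We have $\partial_u\mathcal L=1/\omega$ and $\partial_u\omega=-1/(r^2\omega)$.

At an apocentre $L^2/r^3<\partial_r\Phi$. Outside corotation, where $\partial_r\Phi<\Omega^2r$, this forces $\dot\phi<0$. There the position of an apocentre determines its orbit, and along the apocentric section

$$\frac{\partial L}{\partial r}=\frac{\partial_r\Phi-L^2/r^3}{\omega}>0. \tag{5}$$

### 2.3 Domains without escapes

The speed in the rotating frame is $(2h-2\Phi+\Omega^2r^2)^{1/2}$, so orbits exist for all times. The invariant measure on the level is $dx\,dy\,d\theta$, where $\theta$ is the direction of the velocity in that frame. It is finite on the compact sets $r\le{\rm const}$. Its flux through a section $r={\rm const}$ or $P_r=0$ is $|dL\,d\phi|$.

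We use Hopf's theorem (Nemytskii & Stepanov 1960, ch. VI). Consider a flow on a locally compact separable metric space, with an invariant measure that is finite on compact sets. Then almost every orbit either returns arbitrarily close to its initial point at arbitrarily late times, or eventually leaves every compact set. In our case, almost every orbit is *recurrent* or *escapes* ($r\to\infty$).

**Result 1.** *Let $\Phi(r,-\phi)=\Phi(r,\phi)$, and let $N$ be invariant under $\rho:(r,\phi,P_r,L)\mapsto(r,-\phi,-P_r,L)$. If no orbit of $\mathcal M$ escapes, then $\mathcal A$ coincides with its mirror image up to a set of zero area.*

*Proof.* The map $\rho$ reverses time, so $\rho\mathcal M$ is the union of the backward images of $N$ in the level. The non-recurrent orbits that meet $N$ form an invariant set $Z$ of measure zero. A recurrent orbit that meets $N$ returns to $N$ at arbitrarily late times, and therefore lies wholly in $\rho\mathcal M$. Hence $\mathcal M\setminus\rho\mathcal M\subset Z$ and $\rho\mathcal M\setminus\mathcal M\subset\rho Z$.

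An invariant set of measure zero meets the apocentric section, which is transverse to the flow, in zero area. On that section $\rho$ is the reflection $\phi\to-\phi$. ∎

For a symmetric bar, then, the fully extended domain can prefer the trailing sense only if it has escapes.

## 3 Analytical description of the outer spiral arms

### 3.1 Construction of outer variables

Fix a number $K\ge1$, which bounds the energies considered. Constants $C$ depend only on $\Omega$, $m$, $K$ and a bound on $|h|$. The radius $R$ is taken large in terms of these data, $B$ and $\Phi_0$. In particular, $N$ lies in $r<R$, and $|\Phi|\le1$ for $r\ge R$. For $r\ge R$ and $0\le w\le4K$ we may also assume $|\mathcal L|\le C$ and $\Omega/2\le\omega\le2\Omega$.

*(i) The radius as independent variable.* For outward motion with $\dot\phi<0$, Hamilton's equations on the level are equivalent to

$$\frac{dw}{dr}=\frac{\mathcal L(r,w+\Phi)^2}{r^3}-\partial_r\Phi,\qquad \frac{d\phi}{dr}=-\frac{\omega(r,w+\Phi)}{\sqrt{2w}} . \tag{6}$$

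A *launch point* is a point with $r=R$, $P_r>0$, $\dot\phi<0$ and $w<2K$. By (2) and (3), $dw/dr\le-m/(2r^2)$. The star therefore moves outwards until it reaches an apocentre $r=a$, or for ever, in which case we set $a=\infty$. We call this arc a *leg*.

Every outgoing point with $r\ge R$, $\dot\phi<0$ and $w\le 3K/2$ lies on a leg. Indeed, when (6) is integrated inwards, $w$ increases by at most $|\Phi_0(R)|+B/R^3<K/2$.

*(ii) Comparison orbits.* In the potential $\Phi_0$ alone, the orbit of energy $e<2K$ has

$$\ell=\frac{e-h}{\Omega},\qquad w_0(r,e)=e-\Phi_0(r)-\frac{\ell^2}{2r^2}.$$

Its apocentre is at $r$ when $e$ equals

$$e_a(r)=h+\Omega\mathcal L(r,\Phi_0(r))=\Phi_0(r)+O(r^{-2}).$$

By the axisymmetric form of (5), $e_a(r)$ increases to $0$. For $e_a(R)<e<0$ let $a(e)$ be its inverse function, and for $e\ge0$ let $a(e)=\infty$. Since $\partial_rw_0\le-m/(2r^2)$, we have

$$w_0\ge \frac m2\,d,\qquad d(r)=\frac1r-\frac1a\qquad(R\le r<a). \tag{7}$$

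We shall repeatedly use

$$\int_r^a\frac{ds}{s^4}\le\frac{d(r)}{r^2},\qquad \int_r^a\frac{ds}{s^2\sqrt{d(s)}}=2\sqrt{d(r)}. \tag{8}$$

The angle by which the comparison orbit lags behind the bar, and its value at the apocentre, are

$$\Gamma(r,e)=\int_R^r\frac{\Omega-\ell/s^2}{\sqrt{2w_0(s,e)}}\,ds,\qquad \Theta(r)=\Gamma(r,e_a(r)). \tag{9}$$

Neither function involves $\Phi_b$.

*(iii) Labels of the true orbits.*

**Lemma 1.** *For $R$ large enough, every leg has an angle $\psi$ and an energy $e>e_a(R)$ such that it ends at $a=a(e)$ and satisfies, along its whole length,*

$$|w-w_0(r,e)|\le\frac{2Bd}{r^2},\qquad |E-e|\le\frac{CB}{r^3},\qquad |\phi+\Gamma(r,e)-\psi|\le CB\sqrt d . \tag{10}$$

*The map from launch points to labels $(\psi,e)$ is a homeomorphism onto an open subset of the cylinder. This subset contains all labels with $e_a(R)<e\le K$.*

*Proof.* Fix $\psi$ and $e\in(e_a(R),2K)$, and write $w=w_0+y$ and $\phi=\psi-\Gamma+z$. The solutions of (6) for which $y$ and $z$ vanish at $a$ are the fixed points of

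$$T_1(r)=-\int_r^a\left[\frac{\mathcal L(s,w+\Phi)^2-\ell^2}{s^3}-\partial_r\Phi_b(s,\phi)\right]ds,$$

$$T_2(r)=\int_r^a\left[\frac{\omega(s,w+\Phi)}{\sqrt{2w}}-\frac{\omega(s,w_0+\Phi_0)}{\sqrt{2w_0}}\right]ds .$$

Put $\|y\|=\sup r^2|y|/d$ and $\|z\|=\sup|z|$. We work in the complete space of continuous pairs on $[R,a)$ with $\|y\|\le2B$ and $\|z\|<\infty$. By (7), $|y|\le w_0/2$ when $R$ is large.

Since $\ell=\mathcal L(s,w_0+\Phi_0)$, we have

$$|\mathcal L(s,w+\Phi)-\ell|\le C(|y|+Bs^{-3}). \tag{11}$$

Thus (8) gives $\|T_1\|\le B+CBR^{-2}\le2B$. The integrand of $T_2$ is bounded by

$$C|y|d^{-3/2}+C(|y|+Bs^{-3})s^{-2}d^{-1/2}\le CB\,s^{-2}d^{-1/2}, \tag{12}$$

so $|T_2|\le CB\sqrt d$.

The function $z$ enters only through $\Phi_b$ and $\partial_r\Phi_b$. Applying the mean value theorem to two pairs, with (3), (7) and (8), we get

$$\|\delta T_1\|\le C\left(R^{-2}\|\delta y\|+B\|\delta z\|\right),\qquad \|\delta T_2\|\le CR^{-1/2}\left(\|\delta y\|+B\|\delta z\|\right).$$

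In the norm $R^{-1/4}\|y\|+\|z\|$ the Lipschitz constant is at most $C(1+B)R^{-1/4}$, which is below $1/2$ for large $R$. There is therefore exactly one fixed point. It satisfies (10), because $E-e=\Omega(L-\ell)$. If $e\le K$ it has $w(R)<2K$, so it is a leg.

Conversely, take any leg. Put $e=e_a(a)$ if $a<\infty$, and $e=\lim w$ otherwise. Then $y=w-w_0$ is bounded and vanishes at $a$. By (11),

$$|y'|\le C|y|s^{-3}+B(1+CR^{-2})s^{-4}.$$

Gronwall's inequality gives $\|y\|\le B(1+CR^{-2})\exp(CR^{-2})\le2B$. By (12), $\phi+\Gamma$ has a limit $\psi$ at $a$. Hence the leg is the fixed point with labels $(\psi,e)$, and different legs have different labels.

It remains to prove continuity. At a leg with $a<\infty$ it follows from the transversality of the apocentre. Suppose instead that launch points converge to that of a leg with $a=\infty$. Their values of $E$ and $\phi$ converge at each fixed $r$. By (10), $\limsup|e_n-e|\le CBr^{-3}$ for every $r$, so $e_n\to e$. In the same way $\limsup|\psi_n-\psi|\le CBr^{-1/2}$ for every $r$, so $\psi_n\to\psi$.

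Finally, a continuous injection between surfaces is a homeomorphism onto an open set. ∎

The continuity argument also applies when $h$ and the parameters of $\Phi$ vary, provided the bounds are uniform. The iterates of $(T_1,T_2)$ converge geometrically and uniformly on the entire leg, however long it is.

*(iv) Escaping orbits.*

**Lemma 2.** *Every escaping orbit ends in a leg with $e=\lim E\ge0$, for suitable $K$ and $R$. The values of $e$ that occur in $\mathcal M$ are bounded. The orbits with $e=0$ have measure zero.*

*Proof.* Choose $R_1$ so that $N$ lies in $r<R_1$, and so that (2), (3) and $r|\nabla\Phi|\le1$ hold for $r\ge R_1$. Let $s$ be the arc length in the inertial frame and let $\mathcal E=E-\Phi_b$. Then $|d\mathcal E/ds|\le|\nabla\Phi_b|\le2B/r^4$.

Consider an arc on which $r\ge R_1$ and $\mathcal E\ge1$. The squared speed is at least $2$, so the curvature is at most $1/(2r)$ and $d^2(r^2)/ds^2\ge1$. Hence $r^2\ge R_1^2+(s-s_0)^2/2$, where $s_0$ minimizes $r$ on the arc. The change of $\mathcal E$ along the arc is therefore bounded by a fixed constant.

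Consequently, while $r\ge R_1$, $\mathcal E$ exceeds the larger of $1$ and its initial value by at most this constant. For orbits of $\mathcal M$ the initial value can be taken on the compact set $r=R_1$, so the bound is uniform.

On an escaping orbit $E$, $L$ and $w$ are thus bounded. Eventually $\dot\phi<0$ and $\ddot r<0$. Since $r\to\infty$, this forces $\dot r>0$, and the orbit lies on a leg.

By (10), the legs with $e=0$ cross the circle $r=r_1$ in a set of flux $O(r_1^{-3})$. This flux does not depend on $r_1$, so it is zero. ∎

We call an escaping orbit *parabolic* if $e=0$ and *hyperbolic* if $e>0$. From now on $K$ exceeds the supremum of the values of $e$ in $\mathcal M$.

### 3.2 The form of the arms

Let $\mathcal O$ be the set of labels of the legs whose launch point is in $\mathcal M$. It is open. Since $N$ lies in $r<R$, a point of a leg belongs to $\mathcal M$ exactly when its label belongs to $\mathcal O$. We define two disjoint open sets of angles,

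$$\Psi_{\rm arm}=\{\psi:(\psi,0)\in\mathcal O\},\qquad \Psi_{\rm gap}=\{\psi:(\psi,0)\notin\overline{\mathcal O}\}.$$

Thus $\Psi_{\rm arm}$ is non-empty exactly when $\mathcal M$ contains a parabolic orbit.

**Result 2.** *(a) For $r>R$,*

$$(r,\phi)\in\mathcal A\iff\big(\phi+\Theta(r),\,e_a(r)\big)\in\mathcal O. \tag{13}$$

*The function $\Theta$ increases strictly to infinity, so the curves $\phi={\rm const}-\Theta(r)$ are trailing spirals. The apocentre of a leg launched at azimuth $\phi_R$ satisfies*

$$|\phi+\Theta(r)-\phi_R|\le CBR^{-1/2}. \tag{14}$$

*(b) For each closed arc $J\subset\Psi_{\rm arm}$, the strip $\phi+\Theta(r)\in J$ lies in $\mathcal A$ beyond some radius. For each closed arc $J\subset\Psi_{\rm gap}$, the corresponding strip is disjoint from $\mathcal A$ beyond some radius. If $\overline{\mathcal M}$ contains no parabolic orbit, then $\mathcal A$ is bounded.*

*(c) In the Keplerian case, (b) holds with the strips formed by the curves*

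$$\phi=\psi+\phi_*-\pi\left(\frac{r+q}{2r_K}\right)^{3/2},\qquad r_K=\left(\frac{\mu}{\Omega^2}\right)^{1/3},\qquad q=\frac{h^2}{2\mu\Omega^2}, \tag{15}$$

*where $\psi\in J$ and $\phi_*$ is a constant. Their pitch angle $i$ is given by*

$$\cot i=\frac{3\pi}{4\sqrt2}\left(\frac r{r_K}\right)^{3/2}\sqrt{1+\frac qr}. \tag{16}$$

*Proof.* (a) By Lemma 1, the leg with label $(\phi+\Theta(r),e_a(r))$ has its apocentre at $(r,\phi)$. By section 2.2, no other orbit of the level has an apocentre there. This gives (13). Inequality (14) is the last estimate in (10) at $r=R$.

To differentiate $\Theta(a)$, put $s=a-x$ in (9). We have $w_0=\int_{a-x}^a(\Phi_0'-\ell^2\sigma^{-3})\,d\sigma$, where $0<\ell'(a)\le C\Phi_0'(a)\le C/a$. At fixed $x$, condition (2) gives

$$\partial_aw_0=\int_{a-x}^a\left(\Phi_0''+\frac{3\ell^2}{\sigma^4}-\frac{2\ell\ell'}{\sigma^3}\right)d\sigma\le0$$

for large $R$. The derivative of the numerator $\Omega-\ell/s^2$ is $O(s^{-3})$. The differentiated integrand is $O(x^{-1/2})$ near $x=0$, so we may differentiate under the integral. Using (7), (8) and $w_0(R)\le1$, we obtain

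$$\Theta'(a)\ge\frac{\Omega/2}{\sqrt{2w_0(R)}}-C\int_R^a\frac{ds}{s^3\sqrt d}\ge\frac{\Omega}{2\sqrt2}-CR^{-3/2}\ge\frac\Omega4 .$$

(b) The compact set $J\times\{0\}$ has a neighbourhood contained in $\mathcal O$ in the first case, and disjoint from $\mathcal O$ in the second. Since $e_a(r)\to0$, both claims follow from (13). For the last claim take $J$ to be the whole circle.

(c) The comparison orbit is an ellipse with apocentre $r$. Since $\ell=-h/\Omega+O(1/r)$, its pericentre distance is $q+O(1/r)$. Half of its period is therefore

$$\pi\mu^{-1/2}\left(\frac{r+q}{2}\right)^{3/2}+O(r^{-1/2}).$$

The time from pericentre to $R$ has a finite limit as $e\to0$. So does the inertial angle swept between $R$ and the apocentre. Hence

$$\Theta(r)=\pi\left(\frac{r+q}{2r_K}\right)^{3/2}-\phi_*+o(1).$$

We absorb the error by applying (b) to a slightly larger arc. Finally, $\cot i=r|d\phi/dr|$ gives (16). ∎

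The bar and the size of the Moser domain thus decide which phases $\psi$ are occupied. They do not affect the winding law at given $\Phi_0$, $\Omega$ and $h$. The invariant manifolds obey the same law: if bound legs of a manifold tend to a parabolic leg of phase $\psi_0$, their apocentres satisfy $r\to\infty$ and $\phi+\Theta(r)\to\psi_0$.

The condition $\Psi_{\rm arm}\ne\emptyset$ can be tested in finite time. Suppose that a closed arc of legs of $\mathcal M$ crosses $r=r_1$, with $E>CB/r_1^3$ at one end and $E<-CB/r_1^3$ at the other, where $C$ is the constant in (10). Then $e$ changes sign, so the arc contains a parabolic leg.

Conversely, let $\psi\in\Psi_{\rm arm}$. For large $r_1$, the legs $(\psi,e)$ with $|e|\le m/(4r_1)$ belong to $\mathcal M$, reach $r_1$ and pass this test.

The test involves only strict inequalities and finite times. For fixed $N$, the arms therefore survive small changes of $h$, and $C^2$-small changes of $\Phi$ that keep the bounds uniform. Appendix B gives a model in which both $\Psi_{\rm arm}$ and $\Psi_{\rm gap}$ are non-empty.

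### 3.3 The density along the arms

Distribute stars on the level with a continuous density $f\ge0$ of compact support in $N$. Record the apocentre of every bound leg launched before a time $T$. If $g^t$ is the flow, the number of launches per unit of $dL\,d\phi$ at a launch point $p$ is

$$F(p)=\int_0^Tf(g^{-t}p)\,dt .$$

By Lemma 1, $F$ is a continuous function of $(\psi,e)$.

**Result 3.** *As $r\to\infty$, the surface density of the recorded apocentres satisfies, uniformly in $\phi$,*

$$\Sigma(r,\phi)=\frac{\Phi_0'(r)}{\Omega r}\Big[F\big(\phi+\Theta(r),0\big)+o(1)\Big]. \tag{17}$$

*Proof.* The flow along the legs preserves $|dL\,d\phi|$. By (5), we have exactly

$$\Sigma=F\big(\phi+\Theta(r),e_a(r)\big)\,\frac{\partial_r\Phi-L^2/r^3}{r\omega}.$$

Here $\omega\to\Omega$ and $e_a\to0$. Also $\partial_r\Phi-L^2/r^3=\Phi_0'\,[1+O(1/r)]$, because $\Phi_0'\ge m/r^2$. Uniform continuity of $F$ near $e=0$ gives (17). ∎

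Suppose that a parabolic orbit starts where $f>0$ and begins its last leg before $T$. Then $F(\cdot,0)$ is not identically zero. In the Keplerian case the azimuthal mean of $\Sigma$ is then asymptotic to a positive multiple of $r^{-3}$, and under (2) it never decays faster. Recording later apocentres can only increase it. An exponential decline can therefore describe only a limited range of radii.

## 4 Theoretical interpretation of the attraction

Let $S$ be the set of terminal speeds $\sqrt{2e}$ of the hyperbolic orbits of $\mathcal M$. By Lemmas 1 and 2 it is open and bounded. Consider an orbit $\gamma$ of the level that never enters $\mathcal M$. Let $D(t)$ be its Euclidean distance from $\partial\mathcal M$ in the variables $(x,y,p_x,p_y)$.

If $\gamma$ is hyperbolic, let $(\psi_0,e_0)$ be the label of its last leg, with $K>e_0$. We define $\Delta_+$ as the angular distance from $\psi_0$ to $\{\psi:(\psi,e_0)\in\mathcal O\}$. We define $\Delta_-$ in the same way with $\overline{\mathcal O}$.

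**Result 4.** *(a) If $\gamma$ is hyperbolic with terminal speed $v$, then $D(t)\to0$ when $v\in\overline S$, and $\liminf D(t)>0$ otherwise.*

*(b) If $v\in S$, then*

$$\frac{v\Delta_-}{\Omega}\le\liminf_{t\to\infty}tD(t)\le\limsup_{t\to\infty}tD(t)\le\frac{v\Delta_+}{\Omega}\le\frac{\pi v}{\Omega}. \tag{18}$$

*Moreover $\Delta_->0$, unless $\gamma$ eventually lies on $\partial\mathcal M$.*

*(c) For almost every non-hyperbolic orbit starting outside $\overline{\mathcal M}$, $D(t)$ does not tend to zero.*

*(d) If $S\neq\emptyset$, every neighbourhood of $\partial\mathcal M$ contains a non-empty open set of exterior initial conditions with $\liminf D(t)>0$.*

*Proof.* We first compute the shear of the flow. Take two points on legs, $(r,\phi,P_r)$ and $(r',\phi',P_r')$, with $r\to\infty$ and $P_r\to v>0$. Assume that $r'-r$, $r(\phi'-\phi)$ and $P_r'-P_r$ are all $O(1/r)$. The first estimate in (10) gives

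$$e'-e=v(P_r'-P_r)+o(1/r).$$

From (9), $\partial_r\Gamma=O(1)$ and $\partial_e\Gamma=-(1+o(1))\,\Omega r/v^3$. The last estimate in (10) now yields

$$\psi'-\psi=-\frac{\Omega r}{v^2}\,(P_r'-P_r)+o(1)\pmod{2\pi}. \tag{19}$$

A change of order $1/r$ in the radial velocity thus produces any desired phase, while $e'-e\to0$.

(b) Let $(\psi_1,e_0)\in\mathcal O$ with $|\psi_1-\psi_0|\le\pi$. Keep the position of $\gamma(t)$, change $P_r$ by $-v^2(\psi_1-\psi_0)/(\Omega r)$, and determine $L$ from (4). The tangential velocity $L/r$ changes by $O(r^{-2})$.

By (19), the label of the new point tends to $(\psi_1,e_0)$, so this point belongs to $\mathcal M$ for large $t$. The path along which $P_r$ was changed must meet $\partial\mathcal M$. Since $r/t\to v$, we obtain $\limsup tD\le v|\psi_1-\psi_0|/\Omega$. Taking the infimum over $\psi_1$ gives the upper bound.

For the lower bound, take $t_n\to\infty$ along which $tD$ tends to its lower limit. Let $x_n$ be a point of $\partial\mathcal M$ nearest to $\gamma(t_n)$. The momenta of $x_n$ are bounded, so $\dot\phi<0$, and $x_n$ lies on a leg for large $n$. Its label belongs to $\overline{\mathcal O}$. Along a subsequence the labels converge to some $(\psi_1,e_0)\in\overline{\mathcal O}$.

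Since $|P_r'-P_r|\le D(t_n)+O(t_n^{-2})$, equation (19) gives $\lim t_nD(t_n)\ge v\Delta_-/\Omega$. If $\Delta_-=0$, the last leg of $\gamma$ lies in $\overline{\mathcal M}\setminus\mathcal M=\partial\mathcal M$.

(a) Let $v_1\in S$, with $(\psi_1,v_1^2/2)\in\mathcal O$. At the position of $\gamma(t)$, replace $P_r$ by $v_1$. By (19), a further change of order $1/r$ makes the label tend to $(\psi_1,v_1^2/2)$. The path argument used in (b) gives $\limsup D\le|v-v_1|$. Hence $D\to0$ if $v\in\overline S$.

Conversely, suppose that $D(t_n)\to0$ with $t_n\to\infty$. The nearest boundary points lie on legs with labels in $\overline{\mathcal O}$, and by (10) their energies tend to $e_0$. Hence $v\in\overline S$.

(c) By Hopf's theorem and Lemma 2, almost every such orbit is recurrent. It then has $\limsup D(t)\ge D(0)>0$.

(d) Let $e_{\max}$ be the supremum of $e$ on $\mathcal O$. By compactness of the circle, some label $(\psi,e_{\max})$ belongs to $\overline{\mathcal O}$. It does not belong to the open set $\mathcal O$, so its leg lies on $\partial\mathcal M$. The neighbouring legs with $e>e_{\max}$ never enter $\mathcal M$, and their speeds are outside $\overline S$. Now apply (a). ∎

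The attraction found by HEC therefore exists, and it is a phase-mixing effect. The boundary is sheared into thinner and thinner sheets, which pass closer and closer to an escaping star. This is why it is compatible with the conservation of volume.

There is a counterpart on the apocentric section. Successive turns of (15) are separated radially by $(8\sqrt2/3+o(1))\,r_K^{3/2}r^{-1/2}$. Hence, in the Keplerian case with $\Psi_{\rm arm}\ne\emptyset$, every exterior apocentre at a large radius $r$ lies within half this distance of the edge of $\mathcal A$, wherever its orbit started.

## 5 Conclusions

1) If the extended Moser domain contains a parabolic orbit, its apocentres fill infinitely long trailing strips. Their winding is given by the quadrature (9), and in the Keplerian case by (15) and (16). The condition is stable under perturbation and can be verified in finite time.

2) If the domain has no escapes and the bar is mirror symmetric, the pattern of all its apocentres has no preferred sense of winding.

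3) When parabolic orbits are populated, the density of apocentres follows (17). In the Keplerian case it falls as $r^{-3}$.

4) Up to measure zero, the exterior orbits attracted by the boundary are exactly the hyperbolic orbits with terminal speed in $\overline S$. For speeds in $S$ the rate is $1/t$, with constant at most $\pi v/\Omega$. If the domain has escapes, its boundary does not attract all nearby exterior orbits.

5) These results have the following limits. The equation of the arms applies outside a radius $R$, and we give no closed form between $L_1$ and $R$. The Jacobi constant is fixed; by (15), arms with different $h$ drift apart in azimuth as $r^{1/2}$. The arms are loci of apocentres in a prescribed potential, and we make no claim about the total surface density or self-consistency. We have not tested the parabolic condition in the three N-body models of HEC.

## Appendix A: An explicit error bound

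Consider the Keplerian case in units $\mu=\Omega=r_K=1$, in which the corotating circular orbit has $h=-3/2$. Suppose that (3) holds for $r\ge4$ with $B\le1/4$, and that $-1.6\le h\le-1.4$. We show that (14) holds already with $R=4$, in the form

$$|\phi+\Theta(r)-\phi_R|\le3.2\,B\qquad\text{for every apocentre with }r>4. \tag{A1}$$

Integrate (6) inwards from the apocentre. The comparison orbit has $-1/4<e<0$, so $1.15<\ell<1.6$. For $s\ge4$ it follows that $w_0\ge0.36\,d$ and $1-\ell/s^2\ge0.9$.

As long as $|y|\le2B/s^3$, we have $|y+\Phi_b|\le3B/s^3$. Equation (4) then gives $0.89\le\omega\le1$, and therefore

$$|L-\ell|\le\frac{3.4B}{s^3},\qquad |L^2-\ell^2|\le\frac{11B}{s^3},\qquad |y'|\le\frac{B}{s^4}\left(1+\frac{11}{16}\right)\le\frac{1.7B}{s^4}.$$

Thus $|y|\le1.7Bd/s^2$, and the assumption on $y$ persists down to $s=4$. Both $2w$ and $2w_0$ are at least $2d/3$. Hence

$$|z'|\le|y|\left(\frac{2d}3\right)^{-3/2}+\frac{3.4B}{s^5}\left(\frac{2d}3\right)^{-1/2}\le\frac{3.2B}{s^2\sqrt d}.$$

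Now (8) and $d(4)\le1/4$ give (A1).

## Appendix B: Construction of a model with arms and gaps

Take $G=\Omega=1$. The model has a smooth spherical bulge of mass $M$ close to $1/2$, contained in $r\le1/2$. Two smooth spherical condensations, each of mass $\varepsilon^2$ and radius $\varepsilon/2$, are centred at $\pm X_0$, where $X_0=(1,0)$. The model is meant as an example and is not fitted to a galaxy. Its outflow resembles the loss of mass through the outer Lagrangian point of a binary (Shu et al. 1979).

Outside the three bodies,

$$\Phi_0=-\frac{M+2\varepsilon^2}{r},\qquad \Phi_b=\varepsilon^2V,\qquad V=\frac2r-\frac1{|X-X_0|}-\frac1{|X+X_0|}.$$

Thus $B=O(\varepsilon^2)$, and one radius $R$ serves for all the parameter values used below.

*(i) A parabolic branch of $L_1$.* Put $X=X_0+\varepsilon Z$ and $t=\sqrt\varepsilon\,\tau$. On compact sets of phase space with $|Z|>1/2$, the equations become

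$$\frac{d^2Z}{d\tau^2}=(1-M,0)-\frac{Z}{|Z|^3}+O(\sqrt\varepsilon),$$

where the derivatives of the error obey the same bound.

The limiting system has a simply unstable equilibrium at $Z=((1-M)^{-1/2},0)$. Its outer unstable branch runs along the axis to infinity. The equilibrium and compact parts of its unstable manifold persist. For small $\varepsilon$, the outer branch of $L_1$ therefore reaches $Z_1=5$ with $\dot x>0$ and speed $O(\sqrt\varepsilon)$. We count time from this moment.

For $Z_1\ge5$ the nearby condensation pulls with a force of at most $1/25$. The remaining acceleration is close to $(1-M,0)$ as long as $|X-X_0|$ and $|\dot X|$ are small. Hence $\ddot x\ge1/5$ on an interval $[0,t_0]$ independent of $\varepsilon$. There $x-1\ge5\varepsilon+t^2/10$, and the impulse from the condensation is at most

$$\int_0^\infty\frac{\varepsilon^2\,dt}{(5\varepsilon+t^2/10)^2}=O(\sqrt\varepsilon).$$

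By Gronwall's inequality, the branch converges on $[0,t_0]$ to the Kepler orbit with pericentre $X_0$, inertial speed $1$ and energy $1/2-M$. That orbit then recedes from both condensations. If $|M-1/2|\le\delta$ with $\delta$ small, it crosses $r=R$ outwards, and the convergence continues up to this crossing.

By (10), the branch has the label $e=1/2-M+o(1)$, uniformly in $M$. Since $e$ is continuous in $M$, it vanishes for some $M(\varepsilon)$, and $M(\varepsilon)\to1/2$. We adopt this mass and the level $h=H(L_1)$, which tends to $-1$. Then $\Psi_{\rm arm}\ne\emptyset$ for every Moser domain.

*(ii) Gaps.* For $\varepsilon=0$, the parabolas of the level $h=-1$ have pericentre distance $1$. Write them as $(r(t),\alpha+\vartheta(t))$, where $\alpha$ is the azimuth of the pericentre, reached at $t=0$. For $0<\alpha<\pi$ they miss $\pm X_0$. On this interval the Poincaré–Melnikov integral

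$$W(\alpha)=\int_{-\infty}^{\infty}V\big(r(t),\alpha+\vartheta(t)\big)\,dt$$

is continuously differentiable, because $V$ and $\partial_\phi V$ are $O(t^{-2})$ at large $|t|$.

For $\alpha=0$ the distance from $X_0$ is $O(t^2)$ near $t=0$. By Fatou's lemma, $W\to-\infty$ as $\alpha\to0^+$. We can therefore fix an $\alpha$ with $W'(\alpha)>0$.

For small $\varepsilon$, take the parabolic leg with the same phase $\psi$ as this parabola, and follow it backwards. By (10) it converges to the parabola on finite time intervals. It is thus preceded by an incoming leg. That leg has an energy label $e_{\rm in}$, given by Lemma 1 applied to the reversed motion in the potential $\Phi(r,-\phi)$.

Integrate $dE/dt=-\varepsilon^2\partial_\phi V$ between the two crossings of a large circle $r=r_1$. By (10), the energies at these crossings differ from $e_{\rm in}$ and from $0$ by $O(\varepsilon^2r_1^{-3})$. Letting first $\varepsilon\to0$ and then $r_1\to\infty$, we find

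$$e_{\rm in}=\varepsilon^2\,[W'(\alpha)+o(1)]>0 .$$

This orbit and all sufficiently close ones therefore arrive from infinity. They stay farther than some $\delta_0>0$ from $\pm X_0$, where $\delta_0$ does not depend on $\varepsilon$. If the Moser domains lie within distance $\delta_0$ of $\pm X_0$, none of these orbits meets $N$. Hence $\Psi_{\rm gap}\neq\emptyset$.

By Result 2, the fully extended Moser domain of this model has infinitely long trailing arms of the form (15), separated by empty strips of the same form.

## References

- Athanassoula E., Romero-Gómez M., Masdemont J. J., 2009, arXiv:0811.4056
- Chirikov B. V., Vecheslavov V. V., 1989, A&A, 221, 146
- Contopoulos G., Harsoula M., 2015, J. Phys. A, 48, 335101
- Contopoulos G., Patsis P. A., 2006, MNRAS, 369, 1039
- Efthymiopoulos C., Contopoulos G., Katsanikas M., 2014, arXiv:1404.7679
- Efthymiopoulos C. et al., 2019, arXiv:1901.00692
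- Efthymiopoulos C., Harsoula M., Contopoulos G., 2020, arXiv:1910.06653
- Giorgilli A., 2001, Discrete Contin. Dyn. Syst., 7, 855
- Guardia M., Lamas J., Seara T. M., 2025, arXiv:2512.20430
- Harsoula M., Efthymiopoulos C., Contopoulos G., 2016, arXiv:1603.09151 (HEC)
- Jaffe W., 1987, IAU Symp. 127, 511
- Llibre J., Simó C., 1980, Math. Ann., 248, 153
- Lynden-Bell D., Ostriker J. P., 1967, MNRAS, 136, 293
- McGehee R., 1973, J. Differential Equations, 14, 70
- Moser J., 1956, Comm. Pure Appl. Math., 9, 673
- Moser J., 1958, Comm. Pure Appl. Math., 11, 257
- Moser J., 1973, *Stable and Random Motions in Dynamical Systems*, Princeton Univ. Press
- Nemytskii V. V., Stepanov V. V., 1960, *Qualitative Theory of Differential Equations*, Princeton Univ. Press
- Petrosky T. Y., 1986, Phys. Lett. A, 117, 328
- Romero-Gómez M. et al., 2006, arXiv:astro-ph/0603124
- Shu F. H., Lubow S. H., Anderson L., 1979, ApJ, 229, 223
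- Soler-Terricabras T. et al., 2026, arXiv:2604.26742, 2605.26722, 2607.27963
- Voglis N., Tsoutsis P., Efthymiopoulos C., 2006, arXiv:astro-ph/0607174
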